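\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{nonumbering}{Theorem}
\newtheorem*{convention}{Conventions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Bloch's conjecture for some Campedelli surfaces: a short proof]
{A short proof of Bloch's conjecture for numerical Campedelli surfaces with fundamental group of order 9}
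\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Laterveer's theorem that any two points on a numerical Campedelli surface with fundamental group of order $9$ are rationally equivalent.
\end{abstract}

\maketitle

Among the minimal surfaces of general type with $p_g=q=0$, those with $K^2=2$ are known as {\em numerical Campedelli surfaces}. The algebraic fundamental group $G$ of such a surface has order at most $9$. Mendes Lopes and Pardini \cite{MLP} have classified the surfaces that attain this bound.

Write $A^2(S)$ for the Chow group of $0$-cycles on a smooth complex projective surface $S$. By Mumford's theorem \cite{Mum} and the surjectivity of the Albanese map, this group can be $\ZZ$ only when $p_g=q=0$. Bloch predicted that there is no other obstruction:

\begin{conjecture}[Bloch \cite{B}]\label{conj}
If $p_g(S)=q(S)=0$, then $A^2(S)=\ZZ$.
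\end{conjecture}

For numerical Campedelli surfaces, Inose and Mizukami \cite{IM} settled the classical case $G=\ZZ_2^3$, and Voisin \cite{VCat} treated a family with $G=\ZZ_5$. Proofs of the whole conjecture have been announced in preprints of Guletski\u{\i} \cite{Gul} and of OpenAI \cite{OAI}, the latter by virtual localization on Quot schemes. None of these results is used here. This note gives a new proof of the following theorem of Laterveer \cite{Lat}:

\begin{nonumbering}[=theorem \ref{main}]
Every numerical Campedelli surface $S$ whose algebraic fundamental group has order $9$ satisfies
\[ A^2(S)=\ZZ\ .\]
\end{nonumbering}

As in \cite{Lat}, the same then holds for some numerical Godeaux surfaces (corollary \ref{cor}).

By \cite{MLP}, the canonical model of $S$ moves in a linear system on a unirational threefold $X$. The geometric generic member has Picard number $8$, while the divisors of $X$ contribute rank at most $4$. So this member carries a divisor $D$ with $D^2<0$ that is orthogonal to the divisors of $X$. Let $D_1,\dots,D_n$ be the Galois conjugates of $D$. The localization sequence gives a relation
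\[ \sum_i D_i\times D_i= m\,\Delta+(\hbox{a class restricted from }X\times X)\ ,\qquad m\in\ZZ\ .\]
Intersecting with $D\times D$ yields $\sum_i(D_i\cdot D)^2=m\,D^2$, so $m\neq0$. The theorem follows by letting the relation act on $0$-cycles and specializing.

This is a stripped-down form of Voisin's method of spreading out cycles \cite{V1}, \cite{V2}; remark \ref{credit} says where the ideas come from. The proof in \cite{Lat} goes through a cohomological decomposition of the diagonal, the Leray spectral sequence, Lawson homology, nilpotence theorems, Alexander schemes and Rojtman's theorem. We need none of these. We work with integer coefficients, and we treat the three families of \cite{MLP} at once.

\begin{convention}
Varieties are integral, and are defined over $\C$ unless another field is indicated. Chow groups $A_j(M)$ have integer coefficients, and $A^j(M)=A_{\dim M-j}(M)$ for smooth $M$. For $M$ projective over an algebraically closed field, ``$A_0(M)=\ZZ$'' means that the degree map is bijective. The N\'eron--Severi group is written $\ns(M)$, and its rank $\rho(M)$.
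\end{convention}

\section{Preliminaries}

The three lemmas of this section are standard.

\subsection{Zero-cycles}

\begin{lemma}\label{basic}
Let $M$ be a projective variety over an algebraically closed field.

\noindent
(i) The degree $0$ subgroup of $A_0(M)$ is divisible.

\noindent
(ii) The points of any dense open subset generate $A_0(M)$.

\noindent
(iii) If $M$ is unirational, then $A_0(M)=\ZZ$.
\end{lemma}

\begin{proof}
Any two points of $M$ lie on an irreducible curve. The Jacobian of its normalization is divisible, which gives (i). Divisors on the normalization can be moved off any finite set, which gives (ii). For (iii), any two points in the image of a dominant rational map $\PP^n\dashrightarrow M$ are joined by the image of a line; now apply (ii).
\end{proof}

\begin{lemma}\label{rdp}
Let $\pi\colon S\to \bar S$ be a birational morphism of normal projective surfaces, each fibre of which is a point or a connected union of rational curves. Then $\pi_\ast\colon A_0(S)\to A_0(\bar S)$ is an isomorphism.
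\end{lemma}

\begin{proof}
On the level of $0$-cycles, $\pi_\ast$ is surjective. Its kernel is generated by differences of points in the same fibre, and these are rationally trivial. Every rational equivalence on $\bar S$ lifts to $S$, because each irreducible curve in $\bar S$ is birational to its strict transform.
\end{proof}

\subsection{Specialization}

\begin{lemma}\label{spec}
Let $\Ss$ be a flat projective scheme over $\C[[t]]$ with integral special fibre $\Ss_0$, and let $\Omega$ be an algebraic closure of $\C((t))$. If $A_0(\Ss_\Omega)=\ZZ$, then $A_0(\Ss_0)=\ZZ$.
\end{lemma}

\begin{proof}
Let $x,y$ be smooth points of $\Ss_0$. By Hensel's lemma, they extend to sections of $\Ss$. The generic points of these sections are rationally equivalent over $\Omega$, hence over a finite extension $\C((t^{1/e}))$. The specialization homomorphism \cite[\S 20.3]{F} for the ring $\C[[t^{1/e}]]$ gives $[x]=[y]$ in $A_0(\Ss_0)$. We conclude by lemma \ref{basic}(ii).
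\end{proof}

\section{Construction of the surfaces}

Let $G$ be a group of order $9$, and let $\widehat G$ be its character group, written additively. Consider $\PP^7$ with coordinates $z_a$ indexed by $a\in\widehat G\setminus\{0\}$, where $G$ acts on $z_a$ through the character $a$. The invariant cubic forms are spanned by the monomials $z_az_bz_c$ with $a+b+c=0$. We use the classification in the following form:

\begin{theorem}[Mendes Lopes--Pardini \cite{MLP}]\label{const}
Let $S$ be a numerical Campedelli surface whose algebraic fundamental group $G$ has order $9$. There is a $G$-stable normal threefold $W\subset\PP^7$, contained in no hyperplane, with the properties below. Here $W^\circ\subset W$ is the open set on which $G$ acts freely, $T\subset H^0(W,\OO_W(3))$ is the space of restrictions of invariant cubic forms, and $V_f\subset W$ is the zero scheme of $f\in T$.

\noindent
(i) $W$ is $\PP^1\times\PP^1\times\PP^1$ (type A), the variety of flags in $\PP^2$ (type B1), or the cone over a smooth del Pezzo surface of degree $6$ (type B2).

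\noindent
(ii) The elements of $T$ have no common zero on $W$.

\noindent
(iii) For general $f\in T$, the surface $V_f$ is smooth and lies in $W^\circ$, and $V_f/G$ is a numerical Campedelli surface.

\noindent
(iv) For some $f_0\in T$, the surface $V_{f_0}$ lies in $W^\circ$, and $V_{f_0}/G$ is the canonical model of $S$.
\end{theorem}

\begin{proof}
See \cite[Theorem 3.1]{MLP} and the description of the three types in \cite[\S\S 3.1--3.3]{MLP}. The $\PP^7$ is the target of the canonical map of $V_f$, and the action on it is given by \cite[Proposition 2.4]{MLP}. The coordinates $z_a$ appear in \S 4.3, \S 3.4 and \S 3.3 of that paper, for types A, B1 and B2 respectively.
\end{proof}

By (ii), a basis of $T$ defines a $G$-invariant morphism $W\to\PP^r$, and hence a morphism
\[ \psi\colon\ W/G\ \to\ \PP^r\ .\]

\begin{lemma}\label{birat}
The morphism $\psi$ is finite, and birational onto its image.
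\end{lemma}

\begin{proof}
It is finite because $\OO_W(3)$ is ample. Let $w\in W$ be a point with all coordinates non-zero, and let $w'\in W$ have the same image in $\PP^r$. It suffices to show that $w'\in G\cdot w$.

Scale the coordinates of $w'$ so that each invariant cubic takes the same value at $w$ and $w'$. The ratios $t_a:=z_a(w')/z_a(w)$ then satisfy
\[ t_at_bt_c=1\qquad\hbox{for all non-zero $a,b,c\in\widehat G$ with } a+b+c=0\ .\]
Every $t_a$ occurs in such a relation, so $t_a\ne0$.

Fix $d\in\widehat G$. If $a,b\notin\{0,-d\}$ and $a+b+d\neq0$, then $t_{a+d}t_b$ and $t_at_{b+d}$ both equal $1/t_{-a-b-d}$. Thus $t_{a+d}/t_a=t_{b+d}/t_b$. There are at least seven elements $b\notin\{0,-d\}$, and each $a$ excludes at most one of them, so any two values of $a$ can be compared with a common $b$. It follows that
\[ \chi(d):=t_{a+d}/t_a \]
does not depend on $a\notin\{0,-d\}$. Choosing $a\notin\{0,-d,-d-e\}$, we see that $\chi(d+e)=\chi(d)\chi(e)$. So $\chi$ is a character of $\widehat G$, that is, evaluation at an element of $G$. Since $t_b/t_a=\chi(b-a)=\chi(b)/\chi(a)$, the vector $(t_a)$ is proportional to $(\chi(a))$. This means that $w'\in G\cdot w$.
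\end{proof}

\section{An intermediate result}

\begin{notation}\label{not}
Let $X$ be a smooth projective threefold, and let $\phi\colon X\to\PP^r$ be a morphism that is birational onto its image. Let $T$ be the space of linear forms on $\PP^r$, viewed as an affine variety, and let $k:=\C(T)$ be its function field. For $f\in T$, write $S_f\subset X$ for the zero scheme of $\phi^\ast f$. Let
\[ j\colon\ Y\ \hookrightarrow\ X_k \]
be the generic fibre of the family $(S_f)_{f\in T}$. By Bertini's theorems, $Y$ is a smooth, geometrically connected surface over $k$. Put $\bar Y:=Y_{\bar k}$, where $\bar k$ is an algebraic closure of $k$.
\end{notation}

\begin{proposition}\label{key}
In the situation of notation \ref{not}, assume that

\noindent
(i) $X$ is unirational;

\noindent
(ii) the restriction $Y\to\PP^r_k$ of $\phi$ is finite;

\noindent
(iii) the image of $\pic(X)\to\ns(\bar Y)$ has rank less than $\rho(\bar Y)$.

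\noindent
Then $A_0(S_f)=\ZZ$ for every $f\in T$ such that $S_f$ is an integral surface.
\end{proposition}

\begin{proof}
{\em Step 1: the group $A^2(Y\times_kY)$ is generated by the diagonal $\Delta$ and the classes $(j\times j)^\ast\delta$ with $\delta\in A^2(X\times X)$.}

Define
\[ \begin{split}
U&:=\{(x,y)\in X\times X\ :\ \phi(x)\neq\phi(y)\}\ ,\\
I&:=\{(f,x,y)\in T\times U\ :\ x,y\in S_f\}\ .
\end{split}\]
Two distinct points of $\PP^r$ impose independent conditions on linear forms, so $I$ is a vector bundle over $U$. The generic fibre of $I\to T$ is $(Y\times_kY)\setminus R$, where $R$ is the closed set of pairs with $\phi(x)=\phi(y)$. Consider the pullbacks
\[ A^2(X\times X)\ \to\ A^2(U)\ \to\ A^2(I)\ \to\ A^2\bigl((Y\times_kY)\setminus R\bigr)\ .\]
The first and the last are surjective, as one sees by taking closures of cycles. The middle one is surjective because $I$ is a vector bundle \cite[Proposition 1.9]{F}. Their composition sends $\delta$ to the restriction of $(j\times j)^\ast\delta$. In view of the exact sequence \cite[Proposition 1.8]{F}
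\[ A_2(R)\ \to\ A^2(Y\times_kY)\ \to\ A^2\bigl((Y\times_kY)\setminus R\bigr)\ \to\ 0\ ,\]
it remains to check that $\dim(R\setminus\Delta)\le1$.

As $\phi$ is birational onto its image, there is a proper closed subset $N\subset X$ such that $\phi^{-1}(\phi(x))=\{x\}$ for all $x\notin N$. The linear system has no base points, so its generic member $Y$ meets $N_k$ in dimension at most $1$. The first projection maps $R\setminus\Delta$ into $Y\cap N_k$, and it has finite fibres by (ii). This completes step 1.

\medskip
\noindent
{\em Step 2: a relation involving the diagonal.}

By (iii), the image of $\pic(X)$ spans a proper subspace of $\ns(\bar Y)_\QQ$. This subspace contains an ample class. By the Hodge index theorem, there is a divisor $D$ on $\bar Y$ with
\[ D^2<0\ ,\qquad D\cdot j^\ast L=0\quad\hbox{for all } L\in\ns(X_{\bar k})=\ns(X)\ .\]
Let $D=D_1,\dots,D_n$ be the conjugates of $D$ under $\operatorname{Gal}(\bar k/k)$. The cycle $\sum_iD_i\times D_i$ is Galois invariant, so it comes from a cycle on $Y\times_kY$. Step 1 provides $m\in\ZZ$ and $\delta\in A^2(X\times X)$ such that
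\begin{equation}\label{rel}
\sum_{i=1}^n D_i\times D_i\ =\ m\,\Delta+(j\times j)^\ast\delta\qquad\hbox{in } A^2(\bar Y\times\bar Y)\ .
\end{equation}

By the projection formula, the correspondence $(j\times j)^\ast\delta$ acts on Chow groups as $j^\ast\delta_\ast j_\ast$. Let both sides of (\ref{rel}) act on $D$, and intersect the result with $D$. This gives
\[ \sum_{i=1}^n (D_i\cdot D)^2\ =\ m\,D^2+D\cdot j^\ast(\delta_\ast j_\ast D)\ =\ m\,D^2\ ,\]
because $\delta_\ast j_\ast D$ is a divisor class on $X_{\bar k}$. The left-hand side is at least $(D^2)^2>0$. Therefore $m\neq0$.

\medskip
\noindent
{\em Step 3: $A_0(Y_\Omega)=\ZZ$ for every algebraically closed field $\Omega\supset k$.}

Embed $\bar k$ in $\Omega$ over $k$, and let (\ref{rel}) act on a class $z\in A_0(Y_\Omega)$ of degree $0$. Each $D_i\times D_i$ annihilates $z$, since $z$ can be moved off $D_i$. Also $j_\ast z=0$, by (i) and lemma \ref{basic}(iii). Hence $mz=0$. The degree $0$ subgroup of $A_0(Y_\Omega)$ is thus killed by $m\neq0$. It is divisible by lemma \ref{basic}(i), so it vanishes.

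\medskip
\noindent
{\em Step 4: specialization.}

Suppose that $S_f$ is an integral surface. Since $\C[[t]]$ has infinite transcendence degree over $\C$, we can choose $f(t)\in T\otimes\C[[t]]$ with $f(0)=f$ whose $r+1$ coordinates are algebraically independent over $\C$. This choice defines an embedding $k\subset\C((t))$.

Let $\Ss\subset X\times\spec\C[[t]]$ be the zero scheme of $\phi^\ast f(t)$. It is flat over $\C[[t]]$, because $\phi^\ast f$ is not identically zero. Its special fibre is $S_f$, and its generic fibre is $Y_{\C((t))}$. Step 3 and lemma \ref{spec} now give $A_0(S_f)=\ZZ$.
\end{proof}

\begin{remark}\label{credit}
The closest earlier work is Voisin's \cite[Theorem 0.6]{V2}, on smooth very ample hypersurfaces in a variety with trivial Chow groups; weaker positivity and group actions are discussed in \cite[\S 3]{V2}. Step 1 is a version of the computation in the proof of \cite[Proposition 1.6]{V2} (see also \cite[\S 5]{FLV}). That proof also uses the existence of classes not coming from the ambient variety to control the coefficient of the diagonal. Descending cycles from a finite cover of the base is a key idea of \cite{V1}, and step 3 is the usual argument of Bloch--Srinivas \cite{BS}.

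The difference is that \cite{V1}, \cite{V2} and \cite{Lat} first build a decomposition of the diagonal in cohomology, then spread it out, and then lift it to Chow groups. Step 2 replaces all of this by one divisor and one intersection number. The same way of detecting the coefficient of the diagonal, by pairing with $D\times D$ and finding a sum of squares, occurs in \cite{OAI}, for a relation obtained from Quot schemes.
\end{remark}

\begin{remark}
The variety $I$ of step 1 is unirational. So when $p_g=q=0$, the smooth surfaces $S_f$ can also be handled by \cite[Corollary 0.4]{VCat}. That result lies deeper than proposition \ref{key}: its proof uses mixed Hodge theory, the Bloch--Srinivas theorem on algebraic equivalence in codimension $2$, and the Voevodsky--Voisin nilpotence theorem.
\end{remark}

\section{The main result}

\begin{theorem}\label{main}
Every numerical Campedelli surface $S$ whose algebraic fundamental group has order $9$ satisfies
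\[ A^2(S)=\ZZ\ .\]
\end{theorem}

\begin{proof}
Take $W$, $W^\circ$, $T$ and $f_0$ as in theorem \ref{const}. The only possible singular point of $W$ is the vertex in type B2, which is fixed by $G$. Hence $W^\circ$ and $W^\circ/G$ are smooth. Choose a projective resolution $X\to W/G$ that is an isomorphism over $W^\circ/G$, and let $\phi\colon X\to\PP^r$ be its composition with $\psi$. By lemma \ref{birat}, we are in the situation of notation \ref{not}.

Whenever $V_f\subset W^\circ$, we have $S_f=V_f/G$. By theorem \ref{const}(iii), the generic surface $Y$ therefore lies in $(W^\circ/G)_k$ and has $p_g=q=0$ and $K^2=2$. We check the three hypotheses of proposition \ref{key}.

(i) The threefold $W$ is rational, so $X$ is unirational.

(ii) The morphism $\phi$ agrees with $\psi$ on $Y$, and $\psi$ is finite.

(iii) The field $\bar k$ is abstractly isomorphic to $\C$, so we may regard $\bar Y$ as a complex surface. As $p_g=q=0$, the Lefschetz $(1,1)$ theorem and Noether's formula give
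\[ \rho(\bar Y)=b_2(\bar Y)=10-K^2=8\ .\]
On the other hand, $\pic(X)\to\ns(\bar Y)$ factors through $\pic(W^\circ/G)$. The kernel of the pullback $\pic(W^\circ/G)\to\pic(W^\circ)$ is torsion, as one sees by taking norms. Finally, $W^\circ$ is open in $(\PP^1)^3$, in the flag variety, or in a line bundle over a del Pezzo surface of degree $6$. The Picard groups of these smooth varieties have rank $3$, $2$ and $4$ respectively, and they surject onto $\pic(W^\circ)$. So the image of $\pic(X)$ has rank at most $4<8$.

Proposition \ref{key} now gives $A_0(S_{f_0})=\ZZ$. By theorem \ref{const}(iv), $S_{f_0}$ is the canonical model of $S$. The morphism $S\to S_{f_0}$ has connected fibres and contracts only smooth rational curves, so $A_0(S)=\ZZ$ by lemma \ref{rdp}.
\end{proof}

\section{A corollary}

We also recover the application given in \cite[Corollary 5.1]{Lat}.

\begin{corollary}\label{cor}
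Let $S$ be as in theorem \ref{main}, and let $S\dashrightarrow S'$ be a dominant rational map to a smooth projective surface. Then
\[ A^2(S')=\ZZ\ .\]
In particular, this holds for the numerical Godeaux surfaces that arise from quotients of such $S$ by an involution in \cite[Section 5, Example 2]{CMLP}.
\end{corollary}

\begin{proof}
Blow up points of $S$ to obtain a surjective morphism $\widetilde S\to S'$. Theorem \ref{main} and lemma \ref{rdp} give $A_0(\widetilde S)=\ZZ$, and this group surjects onto $A_0(S')$.
\end{proof}

\end{document}
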